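\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bb}{\langle b\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fine structure of densities and local limit theorem\\
in the Lorentz gas with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the position and displacement densities of a planar periodic
Lorentz gas with open corridors, pointwise and in continuous time. For
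finite horizon, Sanders observed that these densities are gaussians
modulated by a periodic fine structure, and conjectured that they converge
uniformly after demodulation. We prove that for infinite horizon they
factor into the same fine structure and a slowly varying envelope, with a
power-saving error, except at the ballistic fronts. On the scale
$\sqrt{t\log t}$, the demodulated one-dimensional position density always
converges uniformly to a gaussian. The displacement density does so if and
only if no corridor is parallel to the axis of observation. The planar
position density converges uniformly behind the fronts, but at the fronts
it exceeds its central peak by a factor of order at least $\log t$. The
error in the gaussian approximation is $O(1/\log t)$, and for the
one-dimensional densities no choice of variance makes it $o(1/\log t)$.
\end{abstract}

\section{Introduction}

A cloud of particles bouncing among periodically placed convex obstacles
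spreads much as if each particle performed a random walk. When free flights
are bounded (\emph{finite horizon}), the position obeys a central limit
theorem on the scale $\sqrt t$ \cite{BSC}. When the obstacles leave
corridors open (\emph{infinite horizon}), the scale is $\sqrt{t\log t}$
\cite{Bleher,SV07,CD}.

These theorems say nothing about the values of probability densities.
Sanders \cite{Sanders} found, numerically and by a heuristic argument, that
for finite horizon the densities carry a persistent oscillation, which can
be computed from the free space in a unit cell. He conjectured that
dividing it out leaves densities which converge uniformly to a gaussian.

Local limit theorems go part of the way towards such a statement. For the
collision map they were proved by Sz\'asz and Varj\'u \cite{SV04,SV07},
and P\`ene and Terhesiu \cite{PT21} obtained error terms for infinite
horizon. For the finite-horizon flow there are the theorem of Dolgopyat and
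N\'andori \cite{DN} and the expansions of \cite{DNP}. The closest result to
ours is that of P\`ene and Terhesiu \cite{PT25} for the infinite-horizon
flow. It gives, without a rate, the asymptotic probabilities of fixed sets
and the correlations of fixed continuous observables. Approximate formulas
for the density, based on L\'evy walks, appear in \cite{Zarfaty}.

Here we remove the finite horizon condition from the picture of
\cite{Sanders}, and prove it for the densities themselves, uniformly in
space and with a rate. The passage from fixed sets to pointwise values
changes the answer. Particles which have not yet collided have total mass
of order $1/t$, yet they can destroy uniform convergence. We determine
exactly when they do.

The proof separates trajectories according to their number of collisions.
For those with many collisions we prove a local limit theorem with
resolution $t^{-N}$, for any $N$, and show that the densities are almost
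constant on that scale. Those with few collisions are counted directly. The
displacement requires particular care, because it has critical points as a
function of the initial condition.

\subsection*{Plan of paper}

Section~\ref{s:model} describes the model and states the results.
Section~\ref{s:geom} contains the geometrical estimates, and
Sec.~\ref{s:many} treats trajectories with many collisions. The fine
structure of the position density is established in Sec.~\ref{s:pos}, and
that of the displacement density in Sec.~\ref{s:disp}. In Sec.~\ref{s:rate}
we deduce the gaussian limits and their rate. Section~\ref{s:concl} gives
conclusions.

\section{Periodic Lorentz gas with corridors}\label{s:model}

\subsection{Model}

The scatterers form a locally finite, $\Z^2$-periodic array of disjoint
compact convex sets, with $C^4$ boundaries of positive curvature $K$. Their
complement is $\Omega$, and $Q=\Omega\cap[0,1)^2$. A \emph{corridor} is a
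maximal open strip in $\Omega$. We assume that there are two non-parallel
corridors. This is automatic if there is a corridor and the array has
square symmetry, as in the model of \cite{Sanders} with smaller disks.

A particle moves at unit speed with elastic reflections, and has position
$q_t=(x_t,y_t)$. We write $\Pp_q$ and $\E_q$ for a particle started at $q$
in a uniformly distributed direction.

The collision map $T$ on the torus acts on a space $M$ with coordinates
$(r,\psi)$, the arclength and the angle of reflection. It preserves the
probability $d\nu\propto\cos\psi\,dr\,d\psi$. The flight time
$\tau\ge\tau_{\min}>0$ has mean $\bar\tau$, and $\kappa\in\Z^2$ is the
change of cell in one flight. Their sums over $n$ flights form the vector
$X_n=(S_n,\kappa_n)$. The letters $C$, $c$ and $\vartheta<1$ denote
positive constants which may change from line to line.

\subsection{Densities and fine structure}

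Let $q_0$ be uniform in $Q$, with uniform direction. By invariance of
Liouville measure and time reversal, $q_t$ has density
\begin{equation}\label{rho}
 \rho_t(q)=|Q|^{-1}\,\Pp_q(q_t\in Q),\qquad q\in\Omega .
\end{equation}
Let $f_t(x)=\int\rho_t(x,y)\,dy$, and let $g_t$ be the density of the
displacement $\Delta=x_t-x_0$. The part of $g_t$ due to particles which
have not collided is denoted by $g_t^0$. The fine structure functions of
\cite{Sanders} are
\[
 h(x)=\frac{|\{y\in[0,1):(x,y)\in\Omega\}|}{|Q|},\qquad
 \phi(\xi)=\int_0^1h(x)\,h(x+\xi)\,dx .
\]
Both are periodic, H\"older continuous and strictly positive.

As envelopes we take the cell probabilities of the collision map. With
$n=\lfloor t/\bar\tau\rfloor$ and $\kappa_n=(\kappa_n^1,\kappa_n^2)$, put
\[
 p^{(2)}_t(q)=\nu(\kappa_n=\lfloor q\rfloor),\qquad
 p^{(1)}_t(x)=\nu(\kappa^1_n=\lfloor x\rfloor).
\]

\subsection{Results}

\begin{theorem}\label{t:fine}
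There is $c>0$ such that, as $t\to\infty$, uniformly in the stated ranges,
\begin{align}
 \rho_t(q)&=|Q|^{-1}p_t^{(2)}(q)+O(t^{-1-c}),
   && q\in\Omega,\ |q|\le t-4, \label{A}\\
 f_t(x)&=h(x)\,p_t^{(1)}(x)+O(t^{-1/2-c}), && x\in\R, \label{B}\\
 g_t(\xi)&=\phi(\xi)\,p_t^{(1)}(\xi)+g_t^0(\xi)+O(t^{-1/2-c}),
   && \text{a.e. }\xi\in\R. \label{C}
\end{align}
\end{theorem}

Let $\gamma_\Sigma$ be the centered gaussian density with covariance
$\Sigma$. Set
\[
 a_t^2=t\log(t\log t),\qquad
 \Sigma=\frac1{\pi|Q|}\sum_{\mathcal C}\frac{d_{\mathcal C}^2}
 {|w_{\mathcal C}|}\,w_{\mathcal C}\otimes w_{\mathcal C}.
\]
The sum runs over corridors modulo $\Z^2$; $d_{\mathcal C}$ is the width
and $w_{\mathcal C}$ a primitive lattice vector along the corridor.

\begin{theorem}\label{t:llt}
\begin{enumerate}
\item[(i)] $a_tf_t(x)/h(x)=\gamma_{\Sigma_{11}}(x/a_t)+O(1/\log t)$
uniformly in $x$.
\item[(ii)] If no corridor is horizontal, the same holds for $g_t/\phi$ in
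$L^\infty(\R)$. If some corridor is horizontal, it holds outside the set
$t-C/t\le|\xi|\le t$, but $g_t$ is essentially unbounded for every $t$.
\item[(iii)] $a_t^2|Q|\rho_t(q)=\gamma_\Sigma(q/a_t)+O(1/\log t)$ uniformly
for $q\in\Omega$ with $|q|\le t-4$, but $\sup_qa_t^2\rho_t(q)\ge c\log t$.
\item[(iv)] The errors in (i) and (ii) are not $o(1/\log t)$, even if the
variance of the gaussian is allowed to depend on $t$.
\end{enumerate}
\end{theorem}

Since $\rho_t(q)=0$ for $|q|>t+2$, the exceptional set in (iii) is a shell
of bounded width.

\section{Geometry of trajectories}\label{s:geom}

\subsection{Long flights}\label{s:long}

We use the following standard facts \cite[Ch.~4]{CM}, \cite{SV07}. There
are finitely many corridor directions. A free flight of length $\ell\ge C$
makes an angle $O(1/\ell)$ with one of them, and
$\cos\psi=O(\ell^{-1/2})$ at a collision at either end. Hence only $O(1)$
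scatterers can be reached from a given scatterer or cell by flights with
length in $[\ell,\ell+1]$. The states whose flight ends in a tangency after
length at most $\ell$ form $O(\ell)$ decreasing curves of bounded slope in
$M$.

Also, a line tangent to a scatterer meets another one within a bounded
distance, in at least one of its two directions. Indeed, if one of the two
flights is long, the line is almost parallel to some $w_{\mathcal C}$, and
it meets one of the translates of the scatterer by $\pm w_{\mathcal C}$.

\subsection{Variation of a path}

A \emph{path} is a finite piece of trajectory without tangencies. It has
collision points $P_1,\dots,P_n$ and flights of lengths
$\tau_0,\dots,\tau_n$, the first and last possibly incomplete. The flights
have directions $\theta_j$ and unit vectors $v_j$. The \emph{itinerary} is
the list of scatterers hit.

Up to a change of sign at each collision, a transverse displacement
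$\delta y^\perp$ and a change of direction $\delta\theta$ are propagated by
\begin{equation}\label{matrix}
 \begin{pmatrix}\sA&\sB\\ \sC&\sD\end{pmatrix}=
 \begin{pmatrix}1&\tau_n\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\R_n&1\end{pmatrix}\cdots
 \begin{pmatrix}1&0\\R_1&1\end{pmatrix}
 \begin{pmatrix}1&\tau_0\\0&1\end{pmatrix},
 \qquad R_j=\frac{2K(P_j)}{\cos\psi_j}.
\end{equation}
All entries are nonnegative, so lower bounds follow by keeping some terms
of the product. For instance,
\begin{equation}\label{CD}
 \sD\ge\tau_0\sC,\qquad \sD\ge\sC/(R_1+1/\tau_{\min}),
\end{equation}
and likewise for $\sA$, with $\tau_n$ and $R_n$.

If $\delta y^\perp\delta\theta\ge0$ at some moment, then $|\delta\theta|$
is nondecreasing afterwards. Otherwise it is nondecreasing in backward
time. Thus every $|\delta\theta_j|$ is at most
$\max(|\delta\theta_0|,|\delta\theta_n|)$. The sum and difference of
$\delta\theta_j$ and $\delta\theta_{j-1}$ are $\pm2K\delta r_j$ and
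$\pm2\delta\psi_j$, so
\begin{equation}\label{move}
 |\delta r_j|+|\delta\psi_j|\le C\max(|\delta\theta_0|,|\delta\theta_n|).
\end{equation}

Now take two paths with the same itinerary, from $q$ to $q'$ and from
$\tilde q$ to $\tilde q'$, of lengths $L$ and $\tilde L$. Summation by
parts gives
\begin{gather}
 \tilde L-L=v_n\cdot(\tilde q'-q')-v_0\cdot(\tilde q-q)+\mathcal E,
 \label{convex}\\
 \mathcal E=\sum_{j=0}^n\tilde\tau_j(1-v_j\cdot\tilde v_j)
  +\sum_{j=1}^n(v_j-v_{j-1})\cdot(P_j-\tilde P_j). \nonumber
\end{gather}
The vector $v_j-v_{j-1}$ is an outward normal of a strictly convex
scatterer. Hence $\mathcal E\ge0$, with equality only if all collision
points and directions agree. Adding \eqref{convex} to the same identity
with the paths exchanged shows that, for a given itinerary, the collisions
are determined by $(\theta_0,\theta_n)$, and also by $(q,\theta_n)$.

\subsection{Growth of fans}

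A \emph{fan} consists either of the rays leaving a point of $\Omega$, or of
the rays leaving a scatterer at a fixed angle $\psi\in[-\pi/2,\pi/2]$. It
is parametrized by the direction $\theta$. Let $\theta_n$ be the direction
after $n$ further collisions. Apart from countably many points, an interval
of directions is a union of maximal intervals $I_i$ free of tangencies up
to collision $n$. On each of them $\theta_n$ is monotone, has bounded
range, and satisfies $|d\theta_n/d\theta|\ge1$.

\begin{lemma}\label{l:growth}
For any fan and any interval of directions of length $\ell$,
\[
 \sum_i\sup_{I_i}|d\theta_n/d\theta|^{-1}\le C(\ell^{1/3}+\vartheta^n).
\]
\end{lemma}

\begin{proof}
We use the growth lemma, valid for either horizon \cite{Chernov99,CM,CD}.
A standard family is a measure carried by homogeneous unstable curves $W_i$
of bounded curvature, with regular densities. Put
$Z=\sum_i\mathrm{mass}(W_i)/|W_i|$, which is comparable to the sum of the
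maximal densities. If the total mass is $\ell$, the image under $T^n$ is a
standard family with $Z_n\le C(\vartheta^nZ+\ell)$.

A fan of fixed angle has radius of curvature $\cos\psi/K$ at departure.
This is bounded, with bounded derivative in $\theta$. At the next collision
$d\theta$ therefore becomes a standard family, with density comparable to
$\cos\psi/\tau$ there. A flight of length about $m$ ends in homogeneity
strips $\cos\psi\asymp k^{-2}$ with $k\ge cm^{1/4}$, so
$Z\le C\sum_m\sum_{k\ge cm^{1/4}}(mk^2)^{-1}\le C$. Since $d\theta_n$ is
comparable to arclength on unstable curves, the sum in the lemma is at most
$C(\ell+\vartheta^n)$.

For a point source, the radius of curvature after the first reflection is
$\tau_0\cos\psi/(\cos\psi+2K\tau_0)$. This too is bounded with bounded
derivative in $\theta_1$, so the same argument applies from then on. A
first scatterer at distance $m$ has $|d\theta/d\theta_1|\le C(1+m)^{-3/2}$,
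and $\theta_1$ ranges over an interval of length at most
$C\min(1,\sqrt{(1+m)\ell})$. Summing over $m$ gives the result.
\end{proof}

In particular $\theta_j$ has a bounded density under $\Pp_q$. By
Sec.~\ref{s:long}, uniformly in $q$ and $j$,
\begin{equation}\label{tail}
 \Pp_q(\tau_j>\ell)\le C/\ell .
\end{equation}

\subsection{Counting itineraries}

A \emph{chain} is a path with its two outer flights discarded, but with
$\theta_0$ and $\theta_n$ retained. Chains and their itineraries are taken
modulo translations, so an $n$-chain is determined by its first collision
$z\in M$. The entry $\sC$ depends only on the chain, and
$d\nu\propto d\theta_0\,d\theta_n/\sC$.

\begin{lemma}\label{l:count}
Let $\Gamma$ be a set of $n$-chains with distinct itineraries, whose pairs
$(\theta_0,\theta_n)$ lie within $\delta\le1/n$ of a fixed pair. Let
$\mathcal N\subset M$ consist of the chains which share the itinerary of a
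member of $\Gamma$ and are within $C\delta$ of it at every collision. Then
\[
 \sum_\Gamma\frac1{\sC}\le C\delta^{-2}\nu(\mathcal N)
 +Cn^2(\delta^{1/3}+\vartheta^{n/2}).
\]
\end{lemma}

\begin{proof}
We may suppose $\Gamma$ finite. Call the numbers $e^{-(l+s)/n}$,
$l=0,1,\dots$, \emph{levels}, choosing $s\in(0,1)$ so that no member of
$\Gamma$ has $\cos\psi_j$ at a level. Deform a member of $\Gamma$ by moving
$(\theta_0,\theta_n)$ along a radius of the disk of radius $\delta$ about
its initial value. Stop if some $\cos\psi_j$ reaches a level, or if a
flight becomes tangent to a scatterer. By \eqref{move}, each collision
moves by $O(\delta)$. Each $R_j$ and $\tau_j$ thus changes by a factor
$1+O(1/n)$, and $\sC$ changes by a bounded factor.

If almost every radius can be completed, the deformed chains fill a subset
of $\mathcal N$ of measure at least $c\delta^2/\sC$. These subsets are
disjoint, which gives the first term.

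Otherwise uncountably many radii are stopped. Only countably many chains
have two tangencies, so we can choose a stopped chain with at most one.
Cut it at the tangency if there is one, and otherwise at a collision where
a level is reached. The two halves belong to a forward and a backward fan
of fixed angle. Let $W^\pm$ be their expansions $|d\theta_n/d\theta|$ and
$|d\theta_0/d\theta|$, and mark their matrices by $\pm$.

At a level, $\sC\ge\sD^+R_j\sA^-\ge cW^+W^-/\cos\psi_j$. At a tangency,
$\sC=\sC^+\sA^-+\sD^+\sC^-$, with $W^+=\sD^+$ and $W^-=\sA^-$. One of the
two flights from the tangent point is bounded, so $\sC^+\ge c\sD^+$ or
$\sC^-\ge c\sA^-$. Hence $\sC\ge cW^+W^-$.

Fix the index, scatterer and angle of the cut. Distinct itineraries give
distinct pairs of intervals $(I^-,I^+)$ in the two fans. By symmetry,
suppose that the forward half has at least $(n-1)/2$ collisions. Within
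each $I^-$, the restriction on $\theta_0$ leaves $O(1)$ intervals of length
$O(\delta)$. Apply Lemma~\ref{l:growth} forwards to these, and then
backwards to sum over $I^-$. This gives
$\sum(W^+W^-)^{-1}\le C(\delta^{1/3}+\vartheta^{n/2})$. There are $O(n)$
indices, and the sum of all levels is $O(n)$.
\end{proof}

For an itinerary $\omega$, let $w(\omega)$ be the supremum of $1/\sC$ over
its chains, with $w(\emptyset)=1$. Covering the pairs of directions by
$O(n^2)$ disks of radius $1/n$ gives
\begin{equation}\label{sumw}
 \sum_{|\omega|=n}w(\omega)\le Cn^4\qquad(n\ge1).
\end{equation}
For finite horizon, sharper bounds on sums like \eqref{sumw} are due to
Baladi and Demers \cite{BD}.

\section{Trajectories with many collisions}\label{s:many}

\subsection{Characteristic functions}

For $u=(b,k)\in\R\times[-\pi,\pi]^2$, put $\bb=2+|b|$ and
\[
 I_n(f,g)=\int_M f\cdot g\circ T^n\,e^{iu\cdot X_n}\,d\nu .
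\]
Let $|f|_b$ be the least constant such that $|f|\le|f|_b$ and
\[
 |f(z)-f(z')|\le\bb\,|f|_b\max_{|j|\le1}\mathrm{dist}(T^jz,T^jz')
\]
whenever $z$ and $z'$ have the same previous, present and next scatterers.

\begin{prop}\label{p:char}
Let $p=1.99$. There are $C^p$ functions $\Lambda$ and $\Pi$ on a small ball
about $u=0$ with
\[
 \Lambda(0)=\Pi(0)=1,\qquad \nabla\Lambda(0)=i(\bar\tau,0),\qquad
 |\Lambda(u)|\le e^{-c|u|^2},
\]
and a smooth cutoff $\chi$, supported in that ball and equal to $1$ near
$0$, such that for all $u$ and all $n\ge2m$
\begin{equation}\label{factor}
 I_n(f,g)=\frac{\chi\Lambda^{n-2m}}{\Pi}\,I_m(f,1)\,I_m(1,g)
 +O\bigl(|f|_b|g|_b\,\bb^{1/2}e^{-cm/\log\bb}\bigr).
\end{equation}
For $b=0$ we also have $I_n(1,1)=\chi\Lambda^n\Pi+O(\vartheta^n)$.
\end{prop}

For bounded $b$ this is close to results in \cite{PT25,MPT}; we need the
uniformity in $b$. We use operator renewal \cite{Sarig} and Dolgopyat's
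temporal distance \cite{Dolgopyat}. The latter was applied to billiard
flows in \cite{Chernov07,BBM}.

\begin{proof}
\emph{Tower.} The construction of \cite{Young,Chernov99} gives a two-sided
full shift $\sigma$ on a countable alphabet, an invariant probability
$\Pp$, a map $\pi$ into $M$, and a height $H(\omega_0)$, such that
\[
 \pi\sigma=T^H\pi,\qquad \E e^{cH}<\infty,\qquad
 \int f\,d\nu=\frac1{\E H}\,\E\sum_{0\le j<H}f(T^j\pi\omega).
\]
The past $\omega^-$ labels an unstable manifold, the future $\omega^+$
(which includes $\omega_0$) labels a stable manifold, and $\pi\omega$ is
their intersection. We have $\Pp=\varrho\,\Pp^-\times\Pp^+$ with
$\log\varrho$ bounded and H\"older. The one-sided factor is Gibbs--Markov,
with transfer operator $\cL$. If two sequences agree for $|i|\le m$, where
$m\ge1$, their orbits have the same itinerary for $-1\le j\le H$, and the
sum of their distances over these collisions is $O(\vartheta^m)$.

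By Sinai's lemma, $X_H\circ\pi$ differs by the coboundary of a bounded
H\"older function from a function $Y$ of the future. Only its time
component needs changing. Put $\cL_{\zeta,u}v=\cL(\zeta^He^{iu\cdot Y}v)$.
We use the norm $\|v\|_b=\max(|v|_\infty,|v|_\vartheta/\bb)$, where
$|v|_\vartheta$ is the H\"older seminorm. For $|\zeta|=1$ the standard
inequalities \cite{AD,BBM} are
\begin{equation}\label{LY}
 |\cL_{\zeta,u}^nv|\le\cL^n|v|,\qquad
 |\cL_{\zeta,u}^nv|_\vartheta\le C\bb|v|_\infty+C\vartheta^n|v|_\vartheta .
\end{equation}

\emph{Renewal formula.} Decompose $I_n$ by the number $l$ of returns to the
base. The terms with $l=0$ are exponentially small. The others have
generating function
\[
 \frac1{\E H}\sum_{l\ge1}
 \E\bigl[U\cdot V\circ\sigma^l\,\zeta^{H_l}e^{iu\cdot Y_l}\bigr].
\]
Here $H_l$ and $Y_l$ are Birkhoff sums and, up to the unimodular factors
coming from the coboundary,
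\[
 U=\sum_{j<H}\zeta^{-j}e^{-iu\cdot X_j}f\circ T^j,\qquad
 V=\sum_{j<H}\zeta^{j}e^{iu\cdot X_j}g\circ T^j .
\]
Take $|\zeta|$ close to $1$. Write $V=\sum_{i\ge0}V_i$, where $V_i$ depends
on the coordinates $\ge-i$ and
$|V_i|\le C|g|_b\min(1,\bb\vartheta^i)e^{\epsilon H}$ with $\epsilon$
small. The terms with $l\le i$ have sum $O(\bb^{1/4}|f|_b|g|_b)$. The terms
with $l>i$ equal $\E[G_i\,\cL_{\zeta,u}^{l-i-1}v]$, where
\[
 v=\cL_{\zeta,u}\E(U\mid\omega^+),\qquad
 G_i=V_i\circ\sigma^i\,\zeta^{H_i}e^{iu\cdot Y_i}.
\]
With $G=\sum_iG_i/\E H$ we obtain
\begin{equation}\label{renewal}
 \sum_n\zeta^nI_n(f,g)=\E\bigl[G\,(1-\cL_{\zeta,u})^{-1}v\bigr]
 +O(\bb^{1/4}|f|_b|g|_b).
\end{equation}
Here $\|G\|_{L^1}\le C\bb^{1/4}|g|_b$ and $\|v\|_b\le C|f|_b$. The
functions $G$, $v$ and the error term are analytic in a fixed annulus about
$|\zeta|=1$.

\emph{Temporal distance.} Two pasts and two futures determine four
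sequences. Let $\cA$ be the alternating sum, over these four, of the time
component of $Y\circ\sigma^j$, summed over $j\in\Z$. Coboundaries do not
affect it. Up to sign, $d\tau=T^*(\sin\psi\,dr)-\sin\psi\,dr$. By Stokes'
theorem, $\cA$ is therefore the signed area $\int\cos\psi\,dr\,d\psi$ of
the quadrilateral bounded by the four manifolds \cite[Ch.~6]{CM}.

Fix the pasts $\omega_1^-,\omega_2^-$ and one future. Changing the other
future from $\omega_1^+$ to $\omega_2^+$ changes $\cA$ by the area of a
quadrilateral. Since $\pi_*\Pp\le C\nu$, that area is at least
$c\,\Pp^-[\omega_1^-,\omega_2^-]\,\Pp^+[\omega_1^+,\omega_2^+]$. The
brackets denote the labels of the manifolds lying weakly between the two
given ones. The first factor is almost surely positive, and when it is,
$\cA$ has a bounded conditional density. Thus $\cA$ has an absolutely
continuous law under $(\Pp^-\times\Pp^+)^2$.

\emph{Large $b$.} Let $|\zeta|=1$ and $\|v\|_b\le1$. Comparing each inverse
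branch at $\omega^+$ with the same branch at a fixed future $\omega_*^+$
gives
\[
 \cL_{\zeta,u}^nv(\omega^+)=\int\varrho\,e^{ib\Theta(\omega^-,\omega^+)}
 \,\tilde v(\omega^-)\,d\Pp^-+O(\bb\vartheta^n),\qquad|\tilde v|\le1 .
\]
Here $\Theta$ is the time component of
$\sum_{j\ge1}[Y\sigma^{-j}(\omega^-,\omega^+)
-Y\sigma^{-j}(\omega^-,\omega_*^+)]$. Let
$\mathcal K:L^2(\Pp^-)\to L^2(\Pp^+)$ be this integral operator. Then
$\|\mathcal K\|^4\le\mathrm{tr}(\mathcal K\mathcal K^*)^2$. The trace is
the integral of $e^{ib\cA}$ against a fixed bounded density, so it tends to
$0$ as $|b|\to\infty$ by the Riemann--Lebesgue lemma.

Hence $\cL_{\zeta,u}^nv$ is small in $L^1$ for $n\ge C\log\bb$. After
$C\log\bb$ further steps it is small in $L^\infty$, by \eqref{LY} and the
spectral gap of $\cL$. After a bounded number more it is small in
$\|\cdot\|_b$. So $\|\cL_{\zeta,u}^n\|_b\le1/4$ for some $n\le C\log\bb$,
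when $|b|$ is large. Changing $|\zeta|$ by $c/\log\bb$ changes this power
by at most $1/4$. The resolvent in \eqref{renewal} is then $O(\log\bb)$ for
$1\le|\zeta|\le e^{c/\log\bb}$, and Cauchy's formula gives \eqref{factor}.

\emph{Bounded $b$.} For $|\zeta|=1$ the operator $\cL_{\zeta,u}$ is
quasi-compact \cite{AD}. It has eigenvalue $1$ only if
\begin{equation}\label{cob}
 \zeta^He^{iu\cdot Y}v=v\circ\sigma
\end{equation}
for a H\"older $v$ with $|v|=1$. This forces $e^{ib\cA}\equiv1$, so $b=0$.
Evaluating at constant sequences then gives
$\zeta^He^{ik\cdot\kappa_H}\equiv1$. The solutions $(\zeta,k)$ form a
closed subgroup $\mathcal G$ of the $3$-torus. It is finite: otherwise a
nontrivial combination $sH+k\cdot\kappa_H$ would vanish identically, so
$sn+k\cdot\kappa_n$ would be tight, contrary to the central limit theorem.

Near $(\zeta,u)=(1,0)$, the leading eigenvalue is simple and has nonzero
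$\zeta$-derivative. So \eqref{renewal} has one simple pole,
$\zeta=1/\Lambda(u)$. It contributes $\Lambda^n\ell^-(f)\ell^+(g)$ to
$I_n$, with linear functionals $\ell^\pm$ depending on $u$. Put
$\Pi=\ell^-(1)\ell^+(1)$, so that $\Pi(0)=1$.

The other elements $(\zeta_0,k_0)$ of $\mathcal G$ contribute nothing. To
see this, consider the function $\Psi=\zeta_0^{-j}e^{-ik_0\cdot\kappa_j}$
on level $j$ of the tower. Its conditional expectation $\bar\Psi$ on $M$
satisfies $\bar\Psi\circ T=\zeta_0^{-1}e^{-ik_0\cdot\kappa}\bar\Psi$. Since
the collision map on every finite cover of the torus is mixing
\cite{Sinai}, $\bar\Psi=0$. Thus $I_n(\Psi f,1)$, computed on the tower,
vanishes for all $n$ and $u$, and so $\ell^-(\Psi f)=0$. Now replacing
$(\zeta,k)$ by $(\zeta_0\zeta,k_0+k)$ leaves $\cL_{\zeta,u}$ unchanged and
replaces $f$ by $\Psi f$ in $U$. The residue at the translated pole
therefore contains the factor $\ell^-(\Psi f)=0$.

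By compactness, $I_n=\Lambda^n\ell^-(f)\ell^+(g)+O(\vartheta^n|f|_b|g|_b)$
near $u=0$, and $I_n$ decays exponentially elsewhere. Applying this also to
$I_m(f,1)$ and $I_m(1,g)$ gives \eqref{factor}.

\emph{Properties of $\Lambda$ and $\Pi$.} Since $X_1$ has moments of every
order $p'<2$, the $C^{p'}$ norm of $I_m(1,1)$ is $O(m^2)$. The ratios
$I_{m+1}/I_m$ and $I_m/\Lambda^m$ converge exponentially fast to $\Lambda$
and $\Pi$. By interpolation they converge in $C^p$ on a small enough ball.
This also gives $\nabla\Lambda(0)$.

Finally, write $1/\Lambda(u)=e^{s+is'}$, so that $s\ge0$ and $s'=O(|u|)$.
The operator is Lipschitz in $u$, because $\E[|Y|e^{\epsilon H}]<\infty$.
Its eigenfunction is therefore $v=1+O(|u|)$ in H\"older norm. Pairing the
eigenvalue equation with $\bar v$ gives
\[
 \|e^{i(s'H+u\cdot Y)}v-v\circ\sigma\|_{L^2}^2\le Cs .
\]
Replace $v$ by $v/|v|$ and take $j$th powers, with
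$j=\lfloor\epsilon/|u|\rfloor$. The powers are bounded in H\"older norm,
and the right side becomes $Cj^2s$. If $s/|u|^2\to0$ along a sequence
$u\to0$, a subsequential limit solves \eqref{cob} with $|u|=\epsilon$. This
is impossible for small $\epsilon$, since $\mathcal G$ is finite. Hence
$s\ge c|u|^2$.
\end{proof}

\subsection{Smoothed densities}

From now on $n_0=\lceil t^a\rceil$, where $a>0$ is a small constant, and
$m=\lceil\log^3t\rceil$. Let $n(t)$ be the number of collisions up to time
$t$. The integral $\int\bb^{-3/2}e^{-cm/\log\bb}\,db$ is $O(e^{-c\sqrt m})$,
which is smaller than every power of $t$.

Apply \eqref{factor} with $k=0$ to bump functions, and integrate against
the Fourier transform of a smooth bump in time. For $n\ge n_0/2$,
$\eps\ge t^{-N}$, and any cube $\square\subset M\times M\times\R$ of side
$\eps$, this gives
\begin{equation}\label{cube}
 \nu\bigl((z,T^nz,S_n)\in\square\bigr)\le C_N\,\eps^5 .
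\end{equation}

\begin{prop}\label{p:smooth}
Let $F,G\ge0$ be supported in a fixed bounded subset of $\R^2$, with
Lipschitz norms at most $t^N$. For $l\in\Z^2$ put
\[
 \mathcal I^{(2)}(l)=\int_\Omega F(q)\,\E_q[G(q_t-l);\,n(t)>n_0]\,dq,
\]
and let $\mathcal I^{(1)}(l_1)$ be its sum over $l_2$. Then for $d=1,2$,
uniformly in $l$,
\[
 \mathcal I^{(d)}(l)=\frac1{|Q|}\int_\Omega F\int_\Omega G\;
 \bigl[p^{(d)}_t(l)+O(t^{-d/2-c})\bigr]+O_N(t^{-2}).
\]
\end{prop}

\begin{proof}
Describe a path by its first collision $z$ and the time $s$ before it, so
that $dq\,d\theta/2\pi=(|Q|/\bar\tau)\,d\nu\,ds$. Let $q(z,s)$ be the
position at time $s$ when the collision $z$ takes place in cell $0$ at time
$0$. Define
\begin{align*}
 f(z)&=\sum_{j\in\Z^2}\int_0^{t\wedge\tau(T^{-1}z)}
   F(q(z,-s)+j)\,e^{i(bs+k\cdot j)}\,ds,\\
 g(z)&=\sum_{j\in\Z^2}\int_0^{t\wedge\tau(z)}
   G(q(z,s)-j)\,e^{i(bs+k\cdot j)}\,ds .
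\end{align*}
Integration by parts gives $|f|_b,|g|_b\le t^{N+C}/\bb$. The contribution
of paths with $n+1$ collisions is the inverse Fourier transform of
$(|Q|/\bar\tau)I_n(f,g)$ at $(t,l)$. For $d=1$ we set $k_2=0$. Insert
\eqref{factor} and sum over $n_0\le n\le Ct$. The errors are smaller than
every power of $t$.

The product $I_m(f,1)I_m(1,g)$ is the Fourier transform of a positive
measure $\mu(ds,dj)$. It records the total time and change of cell in the
first $m+1$ and the last $m+1$ flights, so $|j|\le s+C$. Put
$\mu_0=(\bar\tau/|Q|)^2\int_\Omega F\int_\Omega G$. By \eqref{tail} and
time reversal, $\mu$ has mass $\mu_0(1+O(1/t))$, and
\begin{equation}\label{mutail}
 \mu(s>\ell)\le C\mu_0m^2/\ell .
\end{equation}
Up to a negligible error, then,
$\mathcal I^{(d)}(l)=(|Q|/\bar\tau)\int J(t-s,l-j)\,d\mu$, where
\[
 J=\sum_{n_0-2m\le n\le Ct}J_n,\qquad
 J_n(s,l)=\frac1{(2\pi)^{d+1}}\int e^{-i(bs+k\cdot l)}\,
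 \frac{\chi\Lambda^n}{\Pi}\,du .
\]
Since $|J_n|\le Cn^{-(d+1)/2}$, we always have $|J|\le Cn_0^{-1/2}$ for
$d=2$, and $|J|\le C\log t$ for $d=1$. By \eqref{mutail}, the part
$s>t/2$ of $\mu$ contributes $O(\mu_0t^{-d/2-c})$.

It remains to evaluate $J(s,l)$ for $t/2\le s\le t$. Write
$\Lambda=e^{ib\bar\tau+\lambda(u)}$ and $x=s-n\bar\tau$. Then
$|\nabla\lambda|\le C|u|^{p-1}$. For $|x|\ge\sqrt n$, a second difference
in $b$ with step $\pi/x$ gives
\[
 |J_n|\le Cn^{-(d+1)/2}\bigl(n|x|^{-p}+n^{3-p}x^{-2}\bigr).
\]
The terms with $|x|>t^{2/3}$ thus have sum $O(t^{-d/2-1/7})$. In the other
terms we replace $e^{n\lambda}$ by $e^{s\lambda/\bar\tau}$, at a total cost
$O(t^{4/3-(d+1+p)/2})=O(t^{-d/2-1/7})$. The second difference bound allows
us to extend the modified sum to all $n\in\Z$. Poisson summation then sets
$b=0$. Since $\Pi=1+O(|u|)$,
\[
 J(s,l)=\bar\tau^{-1}\tilde p_s(l)+O(t^{-d/2-1/7}),\qquad
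 \tilde p_s(l)=\frac1{(2\pi)^d}\int
 e^{-ik\cdot l+s\lambda(0,k)/\bar\tau}\chi(0,k)\,dk .
\]
The derivatives of $\tilde p$ in $s$ and $l$ are $O(t^{-(d+1)/2})$. By
Proposition~\ref{p:char},
\begin{equation}\label{env}
 p_t^{(d)}=\tilde p_t+O(t^{-(d+1)/2}).
\end{equation}
Integrating against $\mu$ and using \eqref{mutail} completes the proof.
\end{proof}

By \eqref{env}, a bounded change in the argument of $p_t^{(d)}$ changes it
by $O(t^{-(d+1)/2})$. By time reversal, $p_t^{(d)}$ is even on $\Z^d$.

\section{Fine structure of position density}\label{s:pos}

\subsection{Dependence on the starting point}

\begin{lemma}\label{l:cont}
If $q,q'\in\Omega$ and $|q-q'|\le\eps$, then for bounded Lipschitz $G$ and
$t\ge1$,
\[
 |\E_qG(q_t)-\E_{q'}G(q_t)|\le Ct\,\eps^{1/9}\|G\|_{\rm Lip}.
\]
\end{lemma}

\begin{proof}
We may suppose $t\eps^{1/9}$ small. Put $\eta=\eps^{1/3}$ and
$\ell=\eps^{-1/9}$, and follow $n=\lceil t/\tau_{\min}\rceil+2$ collisions.
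Discard a direction at $q$ in any of the following cases.
\begin{itemize}
\item One of the flights is longer than $\ell$. By \eqref{tail}, this has
probability $O(n/\ell)$.
\item The direction is within $\eta$ of a tangent from $q$ to a scatterer
at distance at most $2\ell$. This has probability $O(\ell^2\eta)$.
\item A collision is within $\eta$ of $|\psi|=\pi/2$, or of a tangency
curve with flight length at most $2\ell$. The images of the fan are
increasing curves, uniformly transverse to these curves, so by
Lemma~\ref{l:growth} this has probability $O(n\ell\eta)$.
\end{itemize}
The total is $O(t\eps^{1/9})$.

For the other directions, move $q$ to $q'$ along a curve in $\Omega$ of
length $O(\eps)$, keeping $\theta_n$ fixed. By \eqref{CD},
$|\delta\theta_0|\le(\sC/\sD)|\delta q|\le C|\delta q|/\eta$. By
\eqref{move}, all collisions move by $O(\eps^{2/3})$. The tangent
directions from $q$ move by $O(\eps^{1/2})$. Both amounts are much smaller
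than $\eta$, so no tangency occurs.

This defines an injective map from the retained directions at $q$ to
directions at $q'$. Its Jacobian is the ratio of the two values of $\sD$,
which is $1+O(t\eps^{1/3})$ by \eqref{matrix} and \eqref{CD}. The position
at time $t$ moves by $O(t\eps^{2/3})$. The lemma follows.
\end{proof}

\subsection{Paths with few collisions}

A path of duration $t$ with $n\le n_0$ collisions has a flight
$\tau_j\ge\ell:=t/(n_0+1)$. Hence \eqref{tail} gives
\begin{equation}\label{few}
 \Pp_q(n(t)\le n_0)\le Cn_0^2/t .
\end{equation}
In the plane we need a better bound.

\begin{lemma}\label{l:few}
Exclude the paths with no collision, and those with one collision and
$\tau_0\le1$. The remaining paths with $n\le n_0$ have $\Pp_q$-probability
at most $n_0^C\,t^{-3/2}\log^2t$.
\end{lemma}

\begin{proof}
The collisions at the ends of the long flight have $R\ge c\sqrt\ell$.

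Suppose first that $j\ge2$, or that $j=1$ and $\tau_0>1$. Then
$|d\theta_j/d\theta_0|\ge R_j\tau_{j-1}|d\theta_{j-1}/d\theta_0|$. For each
itinerary the map $\theta_0\mapsto\theta_j$ is injective, and $\theta_j$
lies in a set of measure $O(1/\ell)$. Sum over the $j$th scatterer, with
$O(1)$ choices for each integer part of $\tau_{j-1}$, and apply
Lemma~\ref{l:growth} to the first $j-1$ collisions. The probability is
$O(\ell^{-3/2}\log t)$.

In the other cases, at most one flight precedes the long one, that flight
is bounded, and $j<n$. Fix the itinerary $\omega$ of collisions
$j+2,\dots,n$ modulo translations, and the integer parts of $\tau_{j+1}$
and $\tau_n$. The duration determines $\tau_j$ to within $O(n)$, which
leaves $O(n)$ itineraries for the whole path. For each of them
$|d\theta_n/d\theta_0|\ge c\ell^{3/2}\tau_{j+1}/w(\omega)$, where the
factor $\tau_{j+1}$ is omitted if $\omega$ is empty. Also $\theta_n$ lies
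in a set of measure $O(1/(1+\tau_n))$. Now sum, using \eqref{sumw}.
\end{proof}

\subsection{Proof of \eqref{A} and \eqref{B}}

Write $q=q_*-l$ with $q_*\in Q$ and $l\in\Z^2$. By \eqref{rho},
$|Q|\rho_t(q)=\Pp_{q_*}(q_t-l\in Q)$. Bound the indicator of the unit
square above and below by functions $G$ of Lipschitz norm $O(t)$ which
agree with it outside the $1/t$-neighborhood of its boundary. Let $F$ be a
bump of radius $t^{-36}$ about $q_*$, with $\int_\Omega F=1$. By
Lemma~\ref{l:cont}, averaging the starting point against $F$ costs
$O(t^{-2})$.

If $|q|\le t-4$, the paths excluded in Lemma~\ref{l:few} travel too far to
contribute. The other paths with few collisions contribute $O(t^{-5/4})$ if
$a$ is small. Proposition~\ref{p:smooth} with $d=2$ now gives \eqref{A}.

The same argument with $d=1$, using \eqref{few} in place of
Lemma~\ref{l:few}, gives for all $(x,y)\in\Omega$
\[
 \sum_{j\in\Z}\rho_t(x,y+j)=|Q|^{-1}p_t^{(1)}(x)+O(t^{-1/2-c}).
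\]
Integrating over the free part of $0\le y<1$ proves \eqref{B}.

\section{Fine structure of displacement density}\label{s:disp}

\subsection{Two formulas for the density}

For a set $E$ of paths of duration $t$ with $n\ge1$, let $g^E$ be its
contribution to $g_t$. Bounds on $g^E$ are understood almost everywhere.

At fixed $q_0$ we have
$|\partial\Delta/\partial\theta_0|=\sB|\sin\theta_n|$. By \eqref{convex}, a
path is determined by its itinerary, $q_0$, $\Delta$ and the sign of
$\sin\theta_n$. If $|\sin\theta_n|\ge1/2$ on $E$, it follows that
\begin{equation}\label{first}
 g^E\le C\sup_{q_0}\sum_{\text{itineraries}}\sup_E\frac1{\sB}.
\end{equation}

This bound is of no use near the critical points, where both end velocities
are horizontal. There we use the polar angle $\alpha$ of the vector
$(\sin\theta_0,\sin\theta_n)$ as a coordinate. Two paths with the same
itinerary, duration, $x_0$ and $\Delta$ satisfy, by \eqref{convex},
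\[
 0=\sin\theta_n\,(\tilde y_t-y_t)-\sin\theta_0\,(\tilde y_0-y_0)+\mathcal E .
\]
If they also have the same $\alpha$, exchanging them multiplies the linear
part by a negative number, so $\mathcal E=0$. Thus $(x_0,\Delta,\alpha)$
determines the path within each itinerary, provided $\cos\theta_0\ne0$.

At fixed $x_0$ and $t$, with $\varsigma=(-1)^n$,
\begin{align*}
 d\Delta&=\cos\theta_n\sin\theta_0\,dy_0
  -\varsigma\sin\theta_n\,(\sA\cos\theta_0\,dy_0+\sB\,d\theta_0),\\
 d\theta_n&=\varsigma\,(\sC\cos\theta_0\,dy_0+\sD\,d\theta_0).
\end{align*}
Using $\sA\sD-\sB\sC=1$, we find
\[
 \Bigl|\frac{\partial(\Delta,\alpha)}{\partial(y_0,\theta_0)}\Bigr|
 =\sA\cos^2\theta_0\sin^2\alpha+\sD\cos^2\theta_n\cos^2\alpha
  -\varsigma\cos\theta_0\cos\theta_n\sin2\alpha .
\]
Since $\sB\ge t$ and $\sC\ge c$, we have $\sA\sD\ge4$ for large $t$. The
last term is then at most half the sum of the other two. Hence
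\begin{equation}\label{second}
 g^E(\xi)\le C\int_0^1dx_0\int_0^{2\pi}d\alpha\sum
 \frac1{\sA\cos^2\theta_0\sin^2\alpha+\sD\cos^2\theta_n\cos^2\alpha}.
\end{equation}
The sum is over the paths in $E$ with the given $x_0$, $\alpha$ and
$\Delta=\xi$. It has at most one term for each itinerary.

\subsection{Paths with few collisions}

\begin{lemma}\label{l:fewdisp}
If $a$ is small, the paths with $1\le n\le n_0$ contribute
$O(t^{-3/4}\log t)$ to $g_t$.
\end{lemma}

\begin{proof}
Group the paths into classes by their itinerary and the integer parts of
$\tau_0$ and $\tau_n$. Use \eqref{first} where $|\sin\theta_n|\ge1/2$, its
time reversal where $|\sin\theta_0|\ge1/2$, and \eqref{second} elsewhere.
Since $\int d\alpha/(\sA\sin^2\alpha+\sD\cos^2\alpha)=2\pi/\sqrt{\sA\sD}$,
it suffices to sum $(\inf\sB)^{-1}+(\inf\sA\,\inf\sD)^{-1/2}$ over the
classes.

Let $n\ge2$. Put $\sB_0=\tau_1$ if $n=2$. Otherwise put
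$\sB_0=\tau_1\sC_0\tau_{n-1}$, where $\sC_0$ belongs to the chain of
collisions $2,\dots,n-1$. By \eqref{matrix},
\[
 \sA\ge\sB_0R_1(1+\tau_nR_n),\quad \sD\ge\sB_0R_n(1+\tau_0R_1),\quad
 \sB\ge\sB_0(1+\tau_0R_1)(1+\tau_nR_n).
\]
As $R_1\ge c\sqrt{1+\tau_0}$ and $R_n\ge c\sqrt{1+\tau_n}$, a class
contributes at most $C/[(1+\tau_0)(1+\tau_n)\inf\sB_0]$. Here $1/\sC_0$ is
at most the weight $w$ of the inner itinerary. If the longest flight
$\tau_j$ lies inside that itinerary and splits it into $\omega'$ and
$\omega''$, we use instead $1/\sC_0\le w(\omega')w(\omega'')/\tau_j$.

In every case the longest flight supplies a factor $O(n/t)$, and its length
is determined to within $O(n)$ by the other data. The inner itineraries are
summed by \eqref{sumw}. Each of the remaining flights, at most four in
number, gives a factor $\log t$. The total is at most
$n_0^Ct^{-1}\log^4t$.

Let $n=1$, and put $s=\min(\tau_0,\tau_1)$. Then $R_1\ge c\sqrt t$, so the
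deflection is small. If $s$ is large, both flights are therefore within
$O(1/s)$ of the same corridor direction, which gives $R_1\ge cs$ as well.
Hence $\inf\sA\,\inf\sD\ge ct^{3/2}(1+s)^2$ and $\sB\ge ct(1+s)$. There are
$O(1)$ classes for each integer part of $s$, so the sum is
$O(t^{-3/4}\log t)$.
\end{proof}

\subsection{Paths with many collisions}

Let $\delta=t^{-N}$. Divide the paths with $n>n_0$ into the set $E_1$,
where $|\cos\theta_n-\cos\theta_0|<\delta^5$, and its complement $E_2$. In
the next two lemmas $t$ is large, depending on $N$, and the exponent $C$
does not depend on $N$.

\begin{lemma}\label{l:crit}
$g^{E_1}\le t^C\delta^{1/6}$.
\end{lemma}

\begin{proof}
Consider first the paths with $|\cos\theta_0|\le\delta$. Here \eqref{first}
applies, and $\sB\ge\tau_{\min}|d\theta_{n-1}/d\theta_0|$. There are $O(t)$
choices for $n$ and for the last scatterer. By Lemma~\ref{l:growth}, these
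paths contribute $O(t^2\delta^{1/3})$.

For the other paths we use \eqref{second}. Both cosines exceed $\delta/2$
in modulus. Since $\sA,\sD\ge c\,\sC_0$, \eqref{sumw} gives
\begin{equation}\label{crude}
 \sum1/\min(\sA,\sD)\le t^C .
\end{equation}
If $\sin^2\theta_0+\sin^2\theta_n\ge\delta^2$, the definition of $E_1$
gives $|\cos2\alpha|\le2\delta^3$. Such paths contribute at most
$t^C\delta$.

There remain the paths whose end velocities are both within $O(\delta)$ of
the same horizontal vector, say $(1,0)$. Put $\eta=\delta^{1/6}$. If
$\tau_0<\eta$ and $\cos\psi_1<\eta$, then $q_0$ is within $O(\eta)$ of a
boundary point with horizontal tangent. The same applies at the other end
of the path. For given $\xi$, either case confines $x_0$ to a set of
measure $O(\eta)$, and by \eqref{crude} the contribution is at most
$t^C\eta$. For all other $x_0$, \eqref{CD} gives
$\min(\sA,\sD)\ge c\eta\,\sC$.

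Fix $x_0$, $\alpha$ and $n$. Each itinerary occurs $O(t)$ times modulo
translations, so we may apply Lemma~\ref{l:count}, with radius $O(\delta)$,
at the cost of this factor. All chains in $\mathcal N$ satisfy
\[
 \theta_0,\theta_n=O(\delta),\qquad
 S_{n-1}-(P_n-P_1)\cdot(1,0)=t-\xi+O(t\delta).
\]
The first conditions confine each of $z$ and $T^{n-1}z$ to $O(1/\delta)$
squares of side $\delta$. The last then determines $S_{n-1}\le2t$ modulo
$1$, to within $O(t\delta)$. So $O(t^2\delta^{-2})$ cubes suffice in
\eqref{cube}, and $\nu(\mathcal N)=O(t^2\delta^3)$. Hence
$\sum1/\sC\le t^C\delta^{1/3}$, and these paths contribute at most
$t^C\delta^{1/3}/\eta$.
\end{proof}

\begin{lemma}\label{l:trans}
If $|\xi-\xi'|\le\eps:=\delta^{12}$, then
$|g^{E_2}(\xi)-g^{E_2}(\xi')|\le t^C\delta$.
\end{lemma}

\begin{proof}
Use as coordinates the first collision $z$ and the time $\tau_0$. For fixed
$z$ and $n$, the time $\tau_0$ ranges over an interval $I$, on which
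$\Delta$ is affine with slope $\cos\theta_0-\cos\theta_n$. Thus
\[
 g^{E_2}(\xi)=\frac1{\bar\tau}\sum_{n>n_0}
 \int_{|\cos\theta_0-\cos\theta_n|\ge\delta^5}
 \frac{\mathbf 1[\xi\in\Delta(I)]}{|\cos\theta_0-\cos\theta_n|}\,d\nu .
\]
The indicators for $\xi$ and $\xi'$ differ only if $|\Delta-\xi|\le\eps$ at
an endpoint of $I$. At an endpoint, the path starts or ends exactly at a
collision. By invariance of $\nu$ and time reversal, it suffices to treat
paths started at a collision $z$, at a point $P_0$, with $n\ge n_0-1$
further collisions. For these,
\[
 \Delta=(P_n-P_0)\cdot(1,0)+(t-S_n)\cos\theta_n .
\]
By \eqref{cube}, the case $|\cos\theta_n|\le\sqrt\eps$ has measure
$O(t\sqrt\eps)$. Otherwise, once $z$ and $T^nz$ are known to within $\eps$,
the condition on $\Delta$ confines $S_n$ to $O(t)$ intervals of length
$O(t\sqrt\eps)$. By \eqref{cube} this has measure $O(t^2\sqrt\eps)$.
Summing over $n$ and dividing by $\delta^5$ gives the result.
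\end{proof}

\subsection{Proof of \eqref{C}}

Choose $N$ so large that the bounds in Lemmas~\ref{l:crit} and
\ref{l:trans} are $O(t^{-2})$. Let $\beta$ be an even Lipschitz bump of
integral $1$ on $[-\eps/2,\eps/2]$. By
Lemmas~\ref{l:fewdisp}--\ref{l:trans}, up to an error $O(t^{-3/4}\log t)$,
the difference $g_t(\xi)-g_t^0(\xi)$ equals the expectation of
$(\beta*\beta)(\Delta-\xi)$ on the event $n(t)>n_0$.

Let $\upsilon(y)=\max(0,1-|y|)$, whose integer translates sum to $1$. For
$0\le s<1$, apply Proposition~\ref{p:smooth} with $d=1$,
$l_1=\lfloor\xi\rfloor$ and
\[
 F=\beta(x-s)\,\upsilon(y),\qquad G=\beta(x-s-\xi+l_1)\,\upsilon(y).
\]
By periodicity, the expectation is
$|Q|^{-1}\int_0^1\mathcal I^{(1)}(l_1)\,ds$. It therefore equals
\[
 \int_0^1(\beta*h)(s)\,(\beta*h)(s+\xi)\,ds\;\,p_t^{(1)}(\xi)+O(t^{-1/2-c}).
\]
Since $h$ is H\"older with exponent $1/2$, the integral is
$\phi(\xi)+O(\sqrt\eps)$. This completes the proof of
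Theorem~\ref{t:fine}.

\section{Local limit theorem and rate of convergence}\label{s:rate}

\subsection{Shape of the envelope}

Theorem 2.2 of \cite{PT21}, with constant observables, states that
uniformly in $l\in\Z^2$
\[
 a_n^2\,\nu(\kappa_n=l)=\gamma_{\bar\tau\Sigma}(l/a_n)+O(1/\log n),
\]
together with the corresponding one-dimensional formula for $\kappa_n^1$.
For $n=\lfloor t/\bar\tau\rfloor$ we have
$\bar\tau a_n^2=a_t^2(1+O(1/\log t))$. Theorem~\ref{t:fine} now gives the
gaussian approximations in Theorem~\ref{t:llt} for $f_t$, $\rho_t$ and
$g_t-g_t^0$.

The proof of Theorem~\ref{t:fine} also applies for finite horizon, where
the paths with few collisions are absent. There \eqref{env}, the central
limit theorem and dominated convergence give a gaussian envelope on the
scale $\sqrt t$, as conjectured in \cite{Sanders}.

\subsection{Ballistic fronts}

Let $\Phi_t(\theta)$ be the fraction of $Q$ from which the flight in
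direction $\theta$ is longer than $t$. Then
\[
 g_t^0(\xi)=\frac1{2\pi\sqrt{t^2-\xi^2}}
 \sum_{\theta:\ t\cos\theta=\xi}\Phi_t(\theta).
\]
For large $t$, $\Phi_t$ vanishes unless $\theta$ is within $O(1/t)$ of a
corridor direction. A non-horizontal corridor thus contributes $O(1/t)$. A
horizontal one contributes only for $t-C/t\le|\xi|\le t$. In that case
$\Phi_t\ge c$ near $\theta=0$, so $g_t^0$ diverges as $\xi\uparrow t$. This
proves (ii).

For (iii), take a small disk contained both in $Q$ and in a corridor, and
translate it by a distance $t$ along the corridor. From any point $q$ near
the center of the translate, a set of directions of measure at least $c/t$
leads without collision into the original disk at time $t$. By \eqref{rho},
$\rho_t(q)\ge c/t$, so $a_t^2\rho_t(q)\ge c\log t$.

\subsection{Optimality of the rate}

We adapt the doubling argument used by B\"orgers and Greengard \cite{BG}
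for independent summands. Suppose that the error in (i) or (ii) were
$o(1/\log t)$ for some choice of variances. By Theorem~\ref{t:fine}, there
would be numbers $\sigma_n^2\asymp n\log n$ with
\[
 \sup_l\bigl|\nu(\kappa_n^1=l)-\gamma_{\sigma_n^2}(l)\bigr|
 =o\bigl(1/(a_n\log n)\bigr).
\]
Parseval's identity, the symmetry of $\kappa_n^1$ and
Proposition~\ref{p:char} give
\[
 \nu(\kappa^1_{2n}=0)=\sum_l\nu(\kappa_n^1=l)^2+O(1/n).
\]
Hence $\gamma_{\sigma_{2n}^2}(0)=\gamma_{2\sigma_n^2}(0)+o(1/(a_n\log n))$.
The numbers $s_j=2^{-j}\sigma^2_{2^j}$ would then satisfy
$s_{j+1}/s_j=1+o(1/j)$, and so $s_j=j^{o(1)}$. But $s_j\asymp j$. This
proves (iv), and completes the proof of Theorem~\ref{t:llt}.

\section{Conclusions}\label{s:concl}

The fine structure found in \cite{Sanders} survives the opening of
corridors, with the same functions $h$ and $\phi$. The densities factor
into this structure and an envelope at a power rate, although the envelope
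approaches a gaussian only logarithmically. Uniform convergence can fail
only at the ballistic fronts. It never fails for the one-dimensional
position density, it always fails for the planar position density, and it
fails for the displacement density exactly when a corridor lies along the
axis.

We have not optimized the exponent $c$ in Theorem~\ref{t:fine}, nor treated
arrays whose corridors are all parallel. The proof relies throughout on the
curvature of the scatterers, so it gives no information about the polygonal
channel of \cite{Sanders}.

\end{document}
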